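\documentclass[10pt,aps,prb,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\SNRb}{\overline{\mathrm{SNR}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Stable Exponential Sensing of a Finite Boundary Coupling in Squeezed Su-Schrieffer-Heeger Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametrically driven lattices can detect a coupling $\epsilon$ between their ends with a signal-to-noise ratio (SNR) per photon that grows exponentially with the number of unit cells $N$. Known single-drive protocols either require an exponentially precise drive phase or reach at most half of the best exponent, and at finite $\epsilon$ their growth stops at a finite $N$. We lift these restrictions by driving an even squeezed Su-Schrieffer-Heeger chain on one sublattice and measuring it on the other. The steady state is solved exactly, and the full exponent is obtained for a generic drive phase. The lattice is stable for all $\epsilon$ and $N$ if the end-to-end coupling is real, or for any coupling phase if one bond is removed. In the limit of a weakly coupled drive port, the output noise stays at the vacuum level and the SNR per probe photon can grow exponentially without bound at any fixed $\epsilon\neq0$. If the photons created by the signal are counted too, the SNR per photon can be brought arbitrarily close to $8\kappa\tau$, where $\kappa$ is the readout rate and $\tau$ the measurement time. We prove this value optimal for a dark, unsqueezed readout, whereas the earlier protocol without fine tuning cannot exceed $4|\epsilon|\tau$.
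\end{abstract}

\maketitle

\section{Introduction}

A central question in quantum sensing is how much a given number of photons can reveal about a weak perturbation. Non-Hermitian dynamics~\cite{Review} has often been proposed as a way to reveal more. The first proposals used the nonanalytic frequency splitting at exceptional points~\cite{Wiersig}. It later became clear that a large splitting need not improve the precision once noise and stored energy are included~\cite{Langbein,LauClerk}, and the ultimate limits of non-Hermitian sensors are still being mapped out~\cite{Ding,WiersigRotter,Yokomizo}.

Extended systems offer a different resource. Lattices with the non-Hermitian skin effect (NHSE)~\cite{YaoWang,Kunst} respond exponentially strongly to a coupling between their ends, which has led to classical and quantum sensor proposals~\cite{Budich,Koch}. Parametric driving produces such dynamics without additional baths, as in the bosonic Kitaev chain (BKC)~\cite{BKC}. McDonald and Clerk showed that the BKC detects an on-site shift with an exponentially large signal-to-noise ratio (SNR) per photon~\cite{McDonald}, and exponentially enhanced responses have since been observed~\cite{Slim,Blanchard}.

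The end-to-end coupling, or NHSE perturbation, has proved harder to exploit. Bao, Qi and Dong obtained an exponential enhancement by driving a single quadrature at one end of the BKC~\cite{Bao}. This requires a drive phase whose tolerance is exponentially small in the system size. In the squeezed Su-Schrieffer-Heeger (SSH) model~\cite{WanLu}, even chains were found to need two drives~\cite{ZhangChen,AB}. Arandes and Bergholtz showed that an odd chain needs only one drive and no phase tuning, provided the waveguide is attached at a suitable bulk site~\cite{AB}. The price is that the exponent is at least halved. In their protocol and in that of Ref.~\cite{Bao}, a finite perturbation ends the exponential growth at a finite size.

In this paper we keep one drive and one homodyne detector, but attach them to opposite sublattices of an even chain. This has three consequences. First, the best exponent previously obtained by fine tuning is reached for a generic drive phase. Second, the exponential growth of the SNR per probe photon can be continued to all sizes at any finite perturbation, in a lattice that is provably stable. The same quantity is bounded in every single-port protocol on the odd chain. Third, the figure of merit that Ref.~\cite{AB} uses beyond linear response improves by a factor of order $\kappa/|\epsilon|$ and approaches a general upper bound.

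Several ingredients have precedents. Amplifying the signal on its return path without amplifying the probe is the idea behind Refs.~\cite{LauClerk,Bao}. The role of port placement at fixed stored energy is analyzed in Ref.~\cite{Bai}. Our noise cancellation is a zero-frequency form of back-action evasion~\cite{TsangCaves,Didier}, and a chiral symmetry has been used to suppress noise at a special point of a three-mode system~\cite{Wang}. What is new here is a geometry in which sublattice symmetry provides these properties at every size and perturbation strength, together with its exact solution.

\section{Model}

We take $N\geq2$ complete unit cells, with modes $\hat a_n$ on sublattice $A$ and $\hat b_n$ on sublattice $B$. In the rotating frame ($\hbar=1$),
\begin{equation}
\hat H_S=\sum_{n=1}^{N}\big(it_1\hat a_n\hat b_n+i\gamma_1\hat a_n\hat b_n^\dagger\big)
+\sum_{n=1}^{N-1}w_n\big(it_2\hat a_{n+1}\hat b_n-i\gamma_2\hat a_{n+1}\hat b_n^\dagger\big)+\mathrm{H.c.},
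\end{equation}
where $\gamma_j>t_j\geq0$ and $t_1+t_2>0$. We set $w_n=1$ for $2\le n\le N-1$, $w_0=w_N=0$, and $w_1=w\in\{0,1\}$. The \emph{uniform chain}, $w=1$, is the even chain of Ref.~\cite{AB}. In the \emph{cut chain}, $w=0$, the bond between the first two cells is switched off. The quantity to be detected is the strength $\epsilon$ of the coupling between the first and last resonators,
\begin{equation}
\epsilon\hat V=\epsilon\big(e^{i\phi}\hat a_1\hat b_N^\dagger+\mathrm{H.c.}\big).
\end{equation}

Write $\hat a_n=(x_n+ip_n)/\sqrt2$ and $\hat b_n=(x_n'+ip_n')/\sqrt2$, and form the vectors $\bm a_n=(x_n,p_n)^T$ and $\bm b_n=(x'_n,p'_n)^T$. With $u=\gamma_1-t_1$ and $v=\gamma_1+t_1$, the Heisenberg equations are
\begin{subequations}\label{eom}
\begin{align}
\dot{\bm b}_n&=D_1\bm a_n-w_nD_2\bm a_{n+1}-\epsilon\,\delta_{nN}\,U\bm a_1,\label{eomB}\\
\dot{\bm a}_n&=-D_1^\sharp\bm b_n+w_{n-1}D_2^\sharp\bm b_{n-1}+\epsilon\,\delta_{n1}\,U^\sharp\bm b_N.\label{eomA}
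\end{align}
\end{subequations}
Here $D_1=\diag(u,v)$, $D_2=\diag(\gamma_2+t_2,\gamma_2-t_2)$, and $U$ is the rotation by $\phi+\pi/2$. The symbol $\sharp$ denotes the adjugate of a $2\times2$ matrix, so that $MM^\sharp=(\det M)\,I$. Since the two ends lie on different sublattices, the perturbation preserves the sublattice symmetry. A static force on one sublattice therefore displaces only the other, for every $\epsilon$.

Transport at zero frequency is governed by
\begin{equation}
L=\frac{\gamma_2+t_2}{\gamma_1-t_1},\qquad R=\frac{\gamma_1+t_1}{\gamma_2-t_2},\qquad LR>1 .
\end{equation}
Terminating the same bulk on the other type of bond exchanges $L$ and $R$. We choose the termination with $L\geq R$, so that $L>1$. The case $R>1$ is regime II of Ref.~\cite{AB}. It contains the BKC, for which $L=R$.

\section{Parameter estimation. Two-port sensor}

A drive waveguide couples to $\hat b_1$ at rate $\kappa_d$, and a readout waveguide couples to $\hat a_2$ at rate $\kappa$. Input-output theory~\cite{ClerkRMP} adds to $\dot{\bm b}_1$ and $\dot{\bm a}_2$, respectively, the forces
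\begin{equation}
\bm F_B=-\tfrac{\kappa_d}{2}\bm b_1-\sqrt{\kappa_d}\,(\bm\beta+\bm d^{\rm in}),\qquad
\bm F_A=-\tfrac{\kappa}{2}\bm a_2-\sqrt\kappa\,\bm c^{\rm in}.
\label{forces}
\end{equation}
The coherent drive is $\bm\beta=\sqrt2|\beta|(\cos\theta,\sin\theta)^T$, and the inputs $\bm c^{\rm in}$, $\bm d^{\rm in}$ are in the vacuum. The outgoing field is $\bm c^{\rm out}=\bm c^{\rm in}+\sqrt\kappa\,\bm a_2$, and we measure $\mathcal M=\tau^{-1/2}\int_0^\tau c_x^{\rm out}\,dt$.

We adopt the definitions of Refs.~\cite{McDonald,AB}. They refer to the steady state, with $\tau$ taken large at fixed $N$. If $\mathcal N(\epsilon)$ is the variance of $\mathcal M$, then
\begin{equation}
\SNR=\frac{(\langle\mathcal M\rangle_\epsilon-\langle\mathcal M\rangle_0)^2}{[\mathcal N(0)+\mathcal N(\epsilon)]/2},\qquad
\SNRb=\frac{\SNR}{[n_0+\bar n(\epsilon)]/2}.
\end{equation}
Here $\bar n(\epsilon)=\frac12\sum_n(|\langle\bm a_n\rangle_\epsilon|^2+|\langle\bm b_n\rangle_\epsilon|^2)$ is the number of coherent photons in the whole lattice, which dominates at large drive. We call $n_0=\bar n(0)$ the number of \emph{probe} photons. The ratios $\SNR/n_0$ and $\SNRb$ agree in linear response. At finite $\epsilon$, the second also charges for the photons that carry the amplified signal.

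Two general bounds, proved in Appendix~\ref{app:bounds}, show what is possible. Every linear sensor with coherent inputs of total flux $|\beta|^2$ obeys
\begin{equation}
\SNR\leq16\tau|\beta|^2 .
\label{flux}
\end{equation}
Every sensor read out from one site at rate $\kappa$ obeys
\begin{equation}
\SNRb\leq8\kappa\tau
\label{cap}
\end{equation}
if the readout is dark (that site has zero mean amplitude at $\epsilon=0$) and unsqueezed ($\mathcal N\geq\frac12$ with and without the perturbation). If one assumes only $\mathcal N(0)\geq\frac12$, the bound is $32\kappa\tau$.

Our sensor has an exact zero-frequency input-output relation (Appendix~\ref{app:solution}):
\begin{equation}
\bm c^{\rm out}=\frac{1-\eta}{1+\eta}\,\bm c^{\rm in}+\frac{\sqrt{\kappa\kappa_d}}{1+\eta}\,g\,(\bm\beta+\bm d^{\rm in}),\qquad
\eta=\frac{\kappa\kappa_d}{4}\det g,
\label{io}
\end{equation}
where
\begin{equation}
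g=K(I-wQK)^{-1}D_1^{-1},\qquad K=\epsilon\,Q^{N-2}D_1^{-1}U,\qquad Q=\diag(L,1/R).
\label{g}
\end{equation}
The vacuum entering the readout port is multiplied only by a scalar, whose modulus is at most one in the cases studied below. The lattice gain does not act on it. We express the results through the dimensionless signal gain
\begin{equation}
G=\frac{\epsilon}{u}\,L^{N-2}.
\end{equation}

\section{Signal-to-noise ratio in linear response}

At $\epsilon=0$ the drive populates a single site, whatever its phase. All mean amplitudes vanish except
\begin{equation}
\langle\bm a_1\rangle_0=\sqrt{\kappa_d}\,D_1^{-1}\bm\beta\equiv\sqrt{2n_0}\,(\cos\theta_0,\sin\theta_0)^T,\qquad
n_0=\kappa_d|\beta|^2\Big(\frac{\cos^2\theta}{u^2}+\frac{\sin^2\theta}{v^2}\Big).
\label{probe}
\end{equation}
This is the antiresonance of a vibration absorber: $\hat a_1$ cancels the force on $\hat b_1$, and nothing enters the rest of the chain. The perturbation converts the probe into a force on $\hat b_N$, whose $x$ component is amplified by $L$ per cell on its way to the readout. For both chains, and for all $\phi$ and $\kappa_d$, the leading order in $\epsilon$ is
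\begin{equation}
\SNRb=4\kappa\tau\Big(\frac{\epsilon}{u}\Big)^2L^{2(N-2)}\sin^2\chi,\qquad \chi=\theta_0+\phi .
\label{linear}
\end{equation}
The phases enter only through $\sin^2\chi$, which is independent of $N$ and vanishes at just two values of $\theta$. At $\chi=\pi/2$, Eq.~\eqref{linear} is the maximum for this readout site over all patterns of coherent driving and all homodyne angles (Appendix~\ref{app:solution}).

For comparison, the protocol of Ref.~\cite{AB} drives and measures site $m$ of an odd chain. It requires $R>1$ and gives $\SNRb$ of order $\min\{L^{2(m-1)},R^{2(N-m)}\}\,\epsilon^2\tau/\kappa$. At the best $m$ this grows as $e^{\xi N}$, with
\begin{equation}
\xi=\frac{2\ln L\,\ln R}{\ln L+\ln R}\leq\ln L .
\end{equation}
The rate $2\ln L$ in Eq.~\eqref{linear} is at least twice as large, and it is also available for $R\leq1$. Previously this rate required driving an end site with the unwanted quadrature suppressed to relative order $L^{-N}$~\cite{Bao,AB}.

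\section{Signal-to-noise ratio beyond linear response}

At finite $\epsilon$, one must first ask whether a steady state exists. For the odd chain at $\phi=\pi/2$, the case treated to all orders in Ref.~\cite{AB}, a necessary condition is
\begin{equation}
|\Theta|<\frac\kappa2,\qquad \Theta=\epsilon\big[L^{m-1}R^{N-m}-R^{-(m-1)}L^{-(N-m)}\big]
\label{threshold}
\end{equation}
(Appendix~\ref{app:stability}). The saturated branch found there beyond the pole at $|\Theta|=\kappa/2$ is thus dynamically unstable. A similar threshold is known for a nonlocal imbalance of gain and loss~\cite{BaoNoise}.

In contrast, our sensor is strictly stable for all $\epsilon$, all $N$ and all $\kappa,\kappa_d>0$ in two cases: the uniform chain with $\phi=0$, and the cut chain with arbitrary $\phi$. In these cases Eq.~\eqref{io} gives, to all orders in $\epsilon$,
\begin{subequations}\label{main}
\begin{align}
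\text{cut:}\quad&\frac{\SNR}{n_0}=\frac{4\kappa\tau\,G^2}{\mathcal D}\,\sin^2\chi,\label{cut}\\
\text{uniform:}\quad&\frac{\SNR}{n_0}=\frac{4\kappa\tau\,G^2}{\mathcal D}\Big(\frac{\sin\theta_0+\mu\cos\theta_0}{1+\lambda\mu}\Big)^2,\label{uniform}
\end{align}
\end{subequations}
where $\lambda=\epsilon L^{N-1}/u$ and $\mu=\epsilon R^{-(N-1)}/v$. The factor $\mathcal D$, given in Eq.~\eqref{D}, is due entirely to the drive port. It satisfies
\begin{equation}
1\leq\mathcal D\leq(1+\zeta)^2,\qquad\zeta=\frac{\kappa\kappa_d\,G^2}{4u^2}.
\label{zeta}
\end{equation}

Equations~\eqref{main} are our main result. We call the limit $\kappa_d\to0$ at fixed $n_0$ an \emph{ideal drive}. In this limit $\mathcal D=1$, and the noise is exactly that of the vacuum. Any finite $\kappa_d$ with $\zeta\leq1$ comes within a factor of four of the ideal SNR.

With an ideal drive, the cut chain responds exactly linearly in $\epsilon$, and $\SNR/n_0$ grows as $L^{2N}$ for all $N$. For this chain the steady-state result even holds at every finite $\tau$ (Appendix~\ref{app:photons}). In the uniform chain with $R>1$ and $\sin\theta_0\ne0$, the growth crosses over from $L^{2N}$ to $R^{2N}$, because $G/(1+\lambda\mu)=1/[L(\lambda^{-1}+\mu)]$. It never stops, and its final rate $2\ln R$ still exceeds $\xi$.

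No single-port protocol on the odd chain can behave in this way. For any phases and any port on sublattice $A$, such a protocol obeys $\SNR/n_0\leq4\kappa\tau$ (Appendix~\ref{app:bounds}). Our result is consistent with Eq.~\eqref{flux}, because keeping $\zeta$ small at fixed $n_0$ requires an incident flux that grows as $G^2$. Every linear sensor needs that much flux to reach the same SNR. The difference is that our unperturbed lattice reflects the additional light instead of storing it.

We next count the photons of the amplified signal. Assume $R>1$, an ideal drive, a fixed $\epsilon\neq0$ and $\sin\chi\neq0$. Then (Appendix~\ref{app:photons})
\begin{equation}
\lim_{N\to\infty}\SNRb=\frac{8\kappa\tau}{C},\qquad
C_{\rm cut}=\frac{1}{1-L^{-2}}+\frac{\kappa^2/4}{v^2(1-R^{-2})},\qquad
C_{\rm uni}=\frac{L^2}{1-L^{-2}}+\frac{\kappa^2/4+L^2\epsilon^2}{v^2(1-R^{-2})}.
\label{plateau}
\end{equation}
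The exponential rise of $\SNRb$ thus ends on a plateau whose height stays finite as $\epsilon\to0$. Since $C_{\rm cut}\to1$ for large $L$ and small $\kappa/v$, the bound~\eqref{cap} is sharp. The protocol of Ref.~\cite{AB} instead obeys
\begin{equation}
\SNRb\leq4|\epsilon|\tau\qquad\text{for all $N$ and $m$}.
\label{ABbound}
\end{equation}
Table~\ref{table} summarizes the comparison.

\begin{table}[h]
\caption{Protocols for the end-to-end coupling when $L\geq R>1$. The odd-chain columns refer to $\phi=\pi/2$, and their bounds are derived in Appendix~\ref{app:bounds} (with $\theta=\pi/4$ in the first column). The last column assumes an ideal drive.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Odd chain, bulk port~\cite{AB} & Odd chain, end port~\cite{Bao,AB} & Cut chain\\ \hline
Drive phase & generic & exponentially precise & generic\\
Growth rate in linear response & $\xi\leq\ln L$ & $2\ln L$ & $2\ln L$\\
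Stable & only if $|\Theta|<\kappa/2$ & only if $|\Theta|<\kappa/2$ & for all $\epsilon,N,\phi$\\
$\SNR/n_0$ at finite $\epsilon$ & $\leq2|\epsilon|\tau$ & $<2\kappa\tau$ & $\propto\epsilon^2L^{2N}$\\
$\SNRb$ at finite $\epsilon$ & $\leq4|\epsilon|\tau$ & $<4\kappa\tau$ & $\to8\kappa\tau/C_{\rm cut}$
\end{tabular}
\end{ruledtabular}
\end{table}

Approaching the plateau does not require an exponentially weak drive port. For the cut chain with $R>1$ and $\chi=\pi/2$, at any $N$ and $\kappa_d$,
\begin{equation}
\SNRb\geq\frac{8\kappa\tau\,G^2}{(2+C'G^2)(1+\zeta)^2},\qquad C'=C_{\rm cut}+\Big(\frac{\kappa\epsilon}{2uv}\Big)^2 .
\label{finite}
\end{equation}
At fixed $\kappa_d$ the plateau therefore covers $1\ll|G|\ll2u/\sqrt{\kappa\kappa_d}$. As an example, take the lattice used in Ref.~\cite{AB}, with $t_1=0.6$, $t_2=0.4$, $\gamma_1=1.1$, $\gamma_2=1.6$ and $\kappa=0.05$. Set $\kappa_d=\kappa$, $\epsilon=10^{-6}$ and $N=12$. Then $L=4$, $G\approx2.10$, $\zeta\approx0.011$ and $C'\approx1.07$, so Eq.~\eqref{finite} gives $\SNRb>5\kappa\tau$. This is more than $6\times10^4$ times the bound~\eqref{ABbound}, and it also exceeds the bound for the fine-tuned protocol.

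The advantage over Eq.~\eqref{ABbound} survives when amplified vacuum fluctuations are counted as well. Consider the cut chain with $L=R$, $\chi=\pi/2$, $|\epsilon|\leq u$ and fixed $\kappa_d>0$. For any budget $n_{\rm tot}$ on the \emph{total} photon number above a fixed constant, one can choose $N$ and $|\beta|$ so that
\begin{equation}
\SNR\geq c'\kappa\tau\,\min\big\{(\epsilon/u)^2n_{\rm tot}^2,\;n_{\rm tot}\big\},
\label{total}
\end{equation}
with $c'>0$ independent of $\epsilon$ and $n_{\rm tot}$ (Appendix~\ref{app:photons}). Quadratic scaling in the photon number thus extends to $n_{\rm tot}\propto\epsilon^{-2}$. Under Eq.~\eqref{ABbound} it must end at $n_{\rm tot}\propto|\epsilon|^{-1}$.

\section{Discussion}

The even squeezed SSH chain gives no first-order signal when it is driven and measured on the same site. The sublattice symmetry responsible for this becomes an advantage once the ports are on different sublattices. It confines the probe to one resonator, which removes the need to tune the drive phase. It also prevents the amplified vacuum of the readout port from returning to the detector, which removes the saturation of the SNR per probe photon. The best performance comes from the cut chain, in which the perturbation closes no loop. The useful aspect of the skin effect is therefore its directional gain. Its spectral sensitivity to boundary conditions is what destabilizes the odd ring.

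Some imperfections are harmless. Stability holds for arbitrary bond-dependent couplings with $\gamma>|t|$, and for an ideal drive Eq.~\eqref{cut} holds with $G$ replaced by a product of local gains. For an ideal drive, loss of any strength on sublattice $A$ also leaves the long-time signal and noise unchanged at every $\epsilon$ (Appendix~\ref{app:solution}). Related tolerance to structured loss was found in Refs.~\cite{BaoNoise,Fortin}.

Other limitations remain. Detunings and loss on sublattice $B$ are not covered. A loss rate $\gamma_{\rm loss}$ on $\hat b_N$ adds output noise of order $\kappa\gamma_{\rm loss}L^{2(N-2)}/u^2$, so reaching $|G|\sim1$ at vacuum noise requires $\gamma_{\rm loss}\lesssim\epsilon^2/\kappa$. As in Ref.~\cite{AB}, we do not count the time needed to reach the steady state, which grows with $N$ and becomes long for a weak drive port. We also claim no improvement for the on-site perturbation, which breaks the sublattice symmetry.

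Two extensions suggest themselves. One is a treatment of the transient. The other is nonclassical input: with an ideal drive, Eq.~\eqref{io} reflects $\bm c^{\rm in}$ unchanged, so squeezed vacuum in the readout line would lower the noise by the same factor at every $\epsilon$ and evade the bound~\eqref{cap}.

\appendix
\bigskip
\begin{center}\textbf{APPENDICES}\end{center}

Appendix~\ref{app:stability} treats dynamical stability, and Appendix~\ref{app:solution} solves the steady state to all orders. Appendix~\ref{app:photons} counts coherent and fluctuation photons. Appendix~\ref{app:bounds} proves the general bounds and applies them to the earlier protocols.

\section{Dynamical stability}
\label{app:stability}

\subsection{Even chain}

We use the local squeezing transformation of Refs.~\cite{BKC,McDonald,AB}. Let $Z=\diag(1,-1)$ and $\tilde t_j=(\gamma_j^2-t_j^2)^{1/2}$, and define $r,s\geq0$ by $D_1=\tilde t_1e^{-rZ}$ and $D_2=\tilde t_2e^{sZ}$. Then $LR=e^{2(r+s)}$. On each site $j$, write the quadrature vector as $\bm q_j=e^{-\rho_jZ}\tilde{\bm q}_j$. Let $\rho$ increase by $r$ from $a_n$ to $b_n$, and by $s$ from $b_n$ to $a_{n+1}$ whenever that bond is present.

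In Eqs.~\eqref{eom}, both $D_j$ and $D_j^\sharp$ then become $\tilde t_jI$. The damping terms are unchanged. The matrices $U$ and $U^\sharp=U^T$ become
\begin{equation}
e^{\rho_{b_N}Z}\,U\,e^{-\rho_{a_1}Z}\qquad\text{and}\qquad e^{\rho_{a_1}Z}\,U^T\,e^{-\rho_{b_N}Z}.
\end{equation}
In the cut chain each of the two segments has a free additive constant in $\rho$, and we choose $\rho_{a_1}=\rho_{b_N}=0$. In the uniform chain there is one constant, and we choose $\rho_{a_1}=-\rho_{b_N}$. At $\phi=0$ the matrix $U$ anticommutes with $Z$. In both cases, therefore, $U$ and $U^T$ are left unchanged.

The transformed drift matrix $\mathcal A$ thus satisfies $\mathcal A+\mathcal A^T=-\Gamma$, where $\Gamma$ equals $\kappa$ on site $a_2$, $\kappa_d$ on site $b_1$, and zero elsewhere. For an eigenvector $\psi$, the eigenvalue has real part $-\psi^\dagger\Gamma\psi/(2\psi^\dagger\psi)\leq0$. Equality requires $\psi$ to vanish on $b_1$ and $a_2$. The eigenvalue equation at $b_1$ then makes it vanish on $a_1$. The equations at $a_2,b_2,\dots,a_N$ make it vanish successively on $b_2,a_3,\dots,b_N$. Hence $\psi=0$, and every eigenvalue has a negative real part.

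The argument is the same if $r$, $s$ and $\tilde t_j$ vary from bond to bond. For the uniform chain with general $\phi$ it applies at $\epsilon=0$, and hence by continuity at small $\epsilon$. This suffices for Eq.~\eqref{linear}.

\subsection{Odd chain}

At $\phi=\pi/2$, the two quadratures of the odd chain evolve under separate real matrices $h^\pm$ of dimension $2N-1$. Their inverses on the port site are~\cite{AB}
\begin{equation}
[(h^\pm)^{-1}]_{\rm port}=\frac{1}{-\kappa/2\pm\Theta}.
\label{oddinv}
\end{equation}
Deleting the port site from the ring leaves a tridiagonal matrix of even size with zero diagonal. Its determinant is the product of $-h_{ij}h_{ji}$ over alternate bonds, namely $\Delta=\tilde t_1^{\,2(m-1)}\tilde t_2^{\,2(N-m)}>0$. Cramer's rule gives $\det h^\pm=\Delta(-\kappa/2\pm\Theta)$.

If $|\Theta|\geq\kappa/2$, one of these determinants is nonnegative. Because the dimension is odd, the corresponding polynomial $\det(zI-h^\pm)$ is nonpositive at $z=0$. It tends to $+\infty$ as $z\to+\infty$, so it has a real root $z\geq0$, which is positive if $|\Theta|>\kappa/2$. This proves Eq.~\eqref{threshold}.

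\section{Solving the steady state to all orders}
\label{app:solution}

Integrate the equations of motion over $[0,\tau]$ and divide by $\sqrt\tau$. In the steady state, the time derivatives leave boundary terms with zero mean and variance $O(1/\tau)$. For long times we may therefore set the derivatives to zero, for the fluctuations as well as for the means.

Equations~\eqref{eomB} with $n\geq2$ contain no port terms. Since $D_1^{-1}D_2=Q$, they give
\begin{equation}
\bm a_n=\epsilon\,Q^{N-n}D_1^{-1}U\bm a_1\quad(n\geq2),\qquad\text{so that}\quad \bm a_2=K\bm a_1 .
\label{an}
\end{equation}
The equation with $n=1$ becomes
\begin{equation}
(I-wQK)\,\bm a_1=-D_1^{-1}\bm F_B,
\label{a1}
\end{equation}
and hence $\bm a_2=-g\bm F_B$.

For the other sublattice, write Eqs.~\eqref{eom} as $\dot{\bm b}=\mathcal C\bm a$ and $\dot{\bm a}=-\mathcal C^\sharp\bm b$. Here $\mathcal C$ consists of $2\times2$ blocks and $(\mathcal C^\sharp)_{nk}=(\mathcal C_{kn})^\sharp$. We have just shown that $(\mathcal C^{-1})_{21}=g$. The $2\times2$ adjugate is linear and reverses products, so $(\mathcal C^\sharp)^{-1}=(\mathcal C^{-1})^\sharp$. It follows that $\bm b_1=g^\sharp\bm F_A$. Inserting Eq.~\eqref{forces} and using $gg^\sharp=(\det g)I$ gives
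\begin{equation}
(1+\eta)\,\bm a_2=\sqrt{\kappa_d}\,g\,(\bm\beta+\bm d^{\rm in})-\frac{2\eta}{\sqrt\kappa}\,\bm c^{\rm in},
\end{equation}
which is equivalent to Eq.~\eqref{io}. The same substitution gives
\begin{equation}
\langle\bm F_B\rangle=-\sqrt{\kappa_d}\,\bm\beta/(1+\eta).
\label{FB}
\end{equation}
At $\epsilon=0$ we have $g=0$ and $\langle\bm F_A\rangle=0$. All $\langle\bm b_n\rangle$ then vanish, and Eqs.~\eqref{an} and \eqref{a1} give Eq.~\eqref{probe}.

Let $\bm g_x$ be the first row of $g$. Equation~\eqref{io} yields $\langle\mathcal M\rangle_0=0$, $\mathcal N(0)=\frac12$ and
\begin{equation}
\langle\mathcal M\rangle_\epsilon=\frac{\sqrt{\tau\kappa\kappa_d}\;\bm g_x\cdot\bm\beta}{1+\eta},\qquad
\mathcal N(\epsilon)=\frac{(1-\eta)^2+\kappa\kappa_d|\bm g_x|^2}{2(1+\eta)^2}.
\end{equation}
Therefore
\begin{equation}
\SNR=\frac{2\kappa\tau\,\kappa_d(\bm g_x\cdot\bm\beta)^2}{\mathcal D},\qquad
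\mathcal D=1+\eta^2+\tfrac12\kappa\kappa_d|\bm g_x|^2 .
\label{D}
\end{equation}

\emph{Cut chain.} Here $g=KD_1^{-1}$, so
\begin{equation}
\bm g_x=-G\Big(\frac{\sin\phi}{u},\frac{\cos\phi}{v}\Big),\qquad
\det g=\frac{\epsilon^2(L/R)^{N-2}}{u^2v^2}.
\end{equation}
By Eq.~\eqref{probe}, $\sqrt{\kappa_d}\,\bm g_x\cdot\bm\beta=-\sqrt{2n_0}\,G\sin\chi$, which gives Eq.~\eqref{cut}. The uniform chain has the same $g$ to first order in $\epsilon$, which proves Eq.~\eqref{linear}.

\emph{Uniform chain at $\phi=0$.} Here $QK=\left(\begin{smallmatrix}0&-\lambda\\ \mu&0\end{smallmatrix}\right)$ with $\lambda\mu\geq0$. Thus $(I-QK)^{-1}=(I+QK)/(1+\lambda\mu)$, and
\begin{equation}
\bm g_x=-\frac{G}{1+\lambda\mu}\Big(\frac\mu u,\frac1v\Big),\qquad
\det g=\frac{\epsilon^2(L/R)^{N-2}}{u^2v^2(1+\lambda\mu)} .
\end{equation}
This gives Eq.~\eqref{uniform}.

We have $u\leq v$ and $1/R<L$, and hence $\mu^2\leq\lambda\mu$. In both cases it follows that $|\bm g_x|^2\leq G^2/u^2$ and $0\leq\det g\leq G^2/u^2$. Therefore $0\le\eta\leq\zeta$ and $\mathcal D\leq1+2\zeta+\zeta^2$, which is Eq.~\eqref{zeta}.

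\emph{Optimality in linear response.} Allow arbitrary constant forces on all sites. They add only $\epsilon$-independent terms to Eq.~\eqref{an}, so the first-order change of $\langle\bm a_2\rangle$ is still $K\langle\bm a_1\rangle_0$. We have $\|K\|=|G|$ and $|\langle\bm a_1\rangle_0|^2\leq2n_0$. The unperturbed noise is $\frac12$ in every quadrature. Hence $\SNRb\leq4\kappa\tau G^2$, and Eq.~\eqref{linear} attains this value at $\chi=\pi/2$.

\emph{Disorder and loss.} For bond-dependent couplings, the recursion leading to Eq.~\eqref{an} replaces $G$ by $(\epsilon/u_N)\prod_{n=2}^{N-1}L_n$. Here $u_n$ and $L_n$ are formed from the bonds attached to $b_n$. Loss on sublattice $A$, together with its noise, enters only Eq.~\eqref{eomA}, and it only increases $\Gamma$ in Appendix~\ref{app:stability}. For an ideal drive, $\bm F_B$ is a fixed classical force and $\bm a_2=-g\bm F_B$ follows from Eq.~\eqref{eomB} alone. The output is therefore unaffected by such loss.

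\section{Photon numbers}
\label{app:photons}

\subsection{Coherent photons}

In this subsection all symbols denote mean values, and $R>1$. By Eq.~\eqref{FB}, the amplitudes at finite $\kappa_d$ are those of the ideal drive divided by $1+\eta\geq1$, so it suffices to treat the ideal drive. Equations~\eqref{eomA} give
\begin{equation}
\bm b_n=\diag(1/R,L)^{n-2}\,\bm b_2\quad(n\geq2),\qquad
D_1^\sharp\bm b_1=\epsilon U^T\bm b_N,\qquad
D_1^\sharp\bm b_2=wD_2^\sharp\bm b_1-\tfrac\kappa2\bm a_2 .
\label{bn}
\end{equation}

\emph{Cut chain.} The amplitude $\bm a_1$ is independent of $\epsilon$. In units of $\sqrt{2n_0}$, the amplitudes with $n\geq2$ are
\begin{equation}
\begin{aligned}
x_n&=-G\,L^{-(n-2)}\sin\chi, & p_n&=\frac\epsilon v\,R^{-(N-n)}\cos\chi,\\
x'_n&=\frac{\kappa G}{2v}\,R^{-(n-2)}\sin\chi,\qquad & p'_n&=-\frac{\kappa G}{2v}\,R^{-(N-2)}L^{-(N-n)}\cos\chi .
\end{aligned}
\end{equation}
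In the same units, $|\bm b_1|\leq\kappa|\epsilon G|R^{-(N-2)}/(2uv)$. As $N\to\infty$, only $x_n$ and $x_n'$ contribute at order $G^2$. Summing their geometric series gives $\bar n(\epsilon)/(n_0G^2)\to C_{\rm cut}\sin^2\chi$, and Eq.~\eqref{cut} then gives Eq.~\eqref{plateau}. At $\chi=\pi/2$ the same sums give, for every $N$,
\begin{equation}
\bar n(\epsilon)\leq n_0(1+C'G^2),
\label{nbound}
\end{equation}
which proves Eq.~\eqref{finite}.

\emph{Uniform chain at $\phi=0$.} Denote the unperturbed amplitude~\eqref{probe} by $(x_0,p_0)$, with $p_0\neq0$. Substitution verifies that Eqs.~\eqref{a1} and \eqref{bn} are solved by
\begin{equation}
\bm a_1=\frac{(x_0-\lambda p_0,\;p_0+\mu x_0)^T}{1+\lambda\mu},\qquad
\bm b_2=\frac{\kappa/2}{1+\lambda\mu}\Big(\frac{\lambda p_0}{vL},\;-\frac{\mu Rx_0}{u}\Big)^T .
\end{equation}
For $n\geq2$, Eq.~\eqref{an} gives $x_n=-\lambda L^{-(n-1)}p_1$ and $p_n=(\epsilon/v)R^{-(N-n)}x_1$.

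Put $y=\lambda/(1+\lambda\mu)$. As $N\to\infty$ we have $\mu\to0$ and $|y|\to\infty$, while $|\mu y|\leq1$. The vector $\bm b_N=(\kappa R\mu y/2\epsilon L)(p_0,-x_0)^T$ stays bounded. So do $\bm b_1$, $p_1$ and $\sum_n(p_n')^2$. The remaining amplitudes give
\begin{equation}
\frac{2\bar n(\epsilon)}{y^2p_0^2}\to\frac1{1-L^{-2}}+\frac{\epsilon^2/v^2+\kappa^2/(4v^2L^2)}{1-R^{-2}}=\frac{C_{\rm uni}}{L^2}.
\end{equation}
Since $\SNR/(y^2p_0^2)\to2\kappa\tau/L^2$, Eq.~\eqref{plateau} follows.

\subsection{Fluctuations in the cut chain}

Use the frame of Appendix~\ref{app:stability}, and in addition rotate both $\tilde{\bm a}_1$ and $\tilde{\bm b}_1$ by $U$. Every coupling is now a multiple of $I$. The $\tilde x$ and $\tilde p$ quadratures therefore decouple. They share a real drift matrix $\mathcal A_0$ with $\mathcal A_0+\mathcal A_0^T=-\Gamma_c-\Gamma_d$, where $\Gamma_c$ and $\Gamma_d$ are the damping matrices of the readout and drive ports.

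The readout site has $\rho_{a_2}=-\Lambda$, where $\Lambda=r+(N-2)(r+s)$. Its input noise has strength $e^{-2\Lambda}/2$ for $\tilde x$ and $e^{2\Lambda}/2$ for $\tilde p$. The drive input has strength at most $e^{2r}/2$ in either quadrature.

For input strengths $V_c$ and $V_d$, the stationary covariance matrix is $V_c\Sigma_c+V_d\Sigma_d$, where
\begin{equation}
\Sigma_k=\int_0^\infty e^{\mathcal A_0t}\,\Gamma_k\,e^{\mathcal A_0^Tt}dt\geq0,\qquad
\Sigma_c+\Sigma_d=-\int_0^\infty\frac{d}{dt}\big(e^{\mathcal A_0t}e^{\mathcal A_0^Tt}\big)dt=I .
\end{equation}
Hence $\operatorname{Var}\tilde x_j\leq e^{2r}/2$ and $\operatorname{Var}\tilde p_j\leq e^{2\Lambda}/2$ on every site.

On the long segment, $-\Lambda\leq\rho_j\leq0$, and the two original variances add up to at most $(e^{2r-2\rho_j}+e^{2\Lambda+2\rho_j})/2$. On each sublattice both terms form geometric series with sum $O(e^{2\Lambda})$. The first cell has $|\rho_j|\leq r$ and also contributes $O(e^{2\Lambda})$. The number of fluctuation photons is therefore at most $c\,(LR)^N$, with $c$ independent of $N$, $\epsilon$, $\kappa$ and $\kappa_d$.

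To prove Eq.~\eqref{total}, let $L=R$ and $n_{\rm tot}\geq2cL^4$. Choose the largest $N$ such that $cL^{2N}\leq n_{\rm tot}/2$ and $|G|\leq1$. It exists because $N=2$ qualifies. Set $n_0=n_{\rm tot}/[2(1+C')]$. By Eq.~\eqref{nbound}, the budget is respected both with and without the perturbation. Since $N+1$ violates one of the two conditions,
\begin{equation}
G^2\geq\min\Big\{\frac{\epsilon^2n_{\rm tot}}{2cL^6u^2},\;\frac1{L^2}\Big\}.
\end{equation}
Moreover $\zeta\leq\kappa\kappa_d/(4u^2)$ and $C'\leq C_{\rm cut}+\kappa^2/(4v^2)$. Equation~\eqref{cut} now gives Eq.~\eqref{total}.

Finally, set $\kappa_d=0$. For $\epsilon\neq0$, the system is the open chain $b_1,a_1,b_N,a_N,\dots,b_2,a_2$, damped at its last site. It is strictly stable by the recursion of Appendix~\ref{app:stability}. The $\tilde x$ quadrature is reflected with amplitude $[1-\kappa Y(\omega)/2]/[1+\kappa Y(\omega)/2]$, where $Y(\omega)$ is the local susceptibility of the undamped chain. The undamped drift matrix is antisymmetric, so $Y(\omega)$ is imaginary and the reflection amplitude has unit modulus. For $\epsilon=0$ the same holds for the long segment alone. The measured noise is thus white and at the vacuum level, and Eq.~\eqref{cut} holds in the steady state for every $\tau$.

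\section{General bounds and single-port protocols}
\label{app:bounds}

In a linear sensor at long times, $\mathcal M$ is a linear combination of the integrated input quadratures, with a real coefficient vector $\bm k_\epsilon$. For coherent inputs $\mathcal N(\epsilon)=|\bm k_\epsilon|^2/2$, and the vector of input means has squared norm $2\tau|\beta|^2$. The Cauchy-Schwarz inequality gives
\begin{equation}
\SNR\leq8\tau|\beta|^2\,\frac{|\bm k_\epsilon-\bm k_0|^2}{|\bm k_\epsilon|^2+|\bm k_0|^2}\leq16\tau|\beta|^2,
\label{CS}
\end{equation}
which is Eq.~\eqref{flux}.

Next let $\bm q_\epsilon$ be the mean quadrature vector of the readout site. The signal is at most $\kappa\tau|\bm q_\epsilon-\bm q_0|^2$, and the averaged photon number is at least $(|\bm q_\epsilon|^2+|\bm q_0|^2)/4$. For a dark, unsqueezed readout, $\bm q_0=0$ and the averaged noise is at least $\frac12$. This gives Eq.~\eqref{cap}. If only $\mathcal N(0)\geq\frac12$ is known, the averaged noise is at least $\frac14$. The inequality $|\bm q_\epsilon-\bm q_0|^2\leq2(|\bm q_\epsilon|^2+|\bm q_0|^2)$ then gives $32\kappa\tau$.

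For the odd chain with a single port on site $m$ of sublattice $A$, the probe photon number is~\cite{AB}
\begin{equation}
n_0=\frac{4|\beta|^2}{\kappa}\sum_{n=1}^N\big[L^{2(m-n)}\cos^2\theta+R^{2(n-m)}\sin^2\theta\big]\geq\frac{4|\beta|^2}{\kappa}.
\label{oddn}
\end{equation}
With Eq.~\eqref{flux}, this gives $\SNR/n_0\leq4\kappa\tau$ for all phases.

At $\phi=\pi/2$, Eq.~\eqref{oddinv} shows that the two quadratures are reflected with amplitudes $z=(\Theta+\kappa/2)/(\Theta-\kappa/2)$ and $1/z$. Both equal $-1$ at $\epsilon=0$. The expression $(1+z)^2/(1+z^2)=2\Theta^2/(\Theta^2+\kappa^2/4)$ is invariant under $z\to1/z$, so it equals the ratio in Eq.~\eqref{CS} for every homodyne angle. It is below one when Eq.~\eqref{threshold} holds. Hence $\SNR/n_0<2\kappa\tau$, and $\SNRb\leq2\,\SNR/n_0<4\kappa\tau$.

The protocol of Ref.~\cite{AB} uses $\theta=\pi/4$ and measures the $x$ quadrature. Its SNR is
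\begin{equation}
\SNR=\frac{8\tau|\beta|^2\,\Theta^2}{\Theta^2+\kappa^2/4}\leq\frac{8\tau|\beta|^2|\Theta|}{\kappa}
\leq\frac{8\tau|\beta|^2|\epsilon|}{\kappa}\,L^{m-1}R^{N-m}.
\end{equation}
In Eq.~\eqref{oddn}, keep only the first term at $n=1$ and the second term at $n=N$. This gives
\begin{equation}
n_0\geq\frac{2|\beta|^2}{\kappa}\big[L^{2(m-1)}+R^{2(N-m)}\big]\geq\frac{4|\beta|^2}{\kappa}\,L^{m-1}R^{N-m}.
\end{equation}
Therefore $\SNR/n_0\leq2|\epsilon|\tau$, and Eq.~\eqref{ABbound} follows.

\begin{thebibliography}{99}
\bibitem{Review} E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. \textbf{93}, 015005 (2021).
\bibitem{Wiersig} J. Wiersig, Phys. Rev. Lett. \textbf{112}, 203901 (2014).
\bibitem{Langbein} W. Langbein, Phys. Rev. A \textbf{98}, 023805 (2018).
\bibitem{LauClerk} H.-K. Lau and A. A. Clerk, Nat. Commun. \textbf{9}, 4320 (2018).
\bibitem{Ding} W. Ding, X. Wang, and S. Chen, Phys. Rev. Lett. \textbf{131}, 160801 (2023).
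\bibitem{WiersigRotter} J. Wiersig and S. Rotter, arXiv:2603.10614 (2026).
\bibitem{Yokomizo} K. Yokomizo, A. A. Clerk, and Y. Ashida, arXiv:2601.13554 (2026).
\bibitem{YaoWang} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803 (2018).
\bibitem{Kunst} F. K. Kunst, E. Edvardsson, J. C. Budich, and E. J. Bergholtz, Phys. Rev. Lett. \textbf{121}, 026808 (2018).
\bibitem{Budich} J. C. Budich and E. J. Bergholtz, Phys. Rev. Lett. \textbf{125}, 180403 (2020).
\bibitem{Koch} F. Koch and J. C. Budich, Phys. Rev. Research \textbf{4}, 013113 (2022).
\bibitem{BKC} A. McDonald, T. Pereg-Barnea, and A. A. Clerk, Phys. Rev. X \textbf{8}, 041031 (2018).
\bibitem{McDonald} A. McDonald and A. A. Clerk, Nat. Commun. \textbf{11}, 5382 (2020).
\bibitem{Slim} J. J. Slim, C. C. Wanjura, M. Brunelli, J. del Pino, A. Nunnenkamp, and E. Verhagen, Nature \textbf{627}, 767 (2024).
\bibitem{Blanchard} P.-\'E. Blanchard, A. McDonald, and P. St-Jean, arXiv:2511.16895 (2025).
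\bibitem{Bao} L. Bao, B. Qi, and D. Dong, Phys. Rev. Applied \textbf{17}, 014034 (2022).
\bibitem{WanLu} L.-L. Wan and X.-Y. L\"u, Phys. Rev. Lett. \textbf{130}, 203605 (2023).
\bibitem{ZhangChen} R. Zhang and T. Chen, \emph{True exponentially enhanced sensing in the non-Hermitian topological phase}, Appl. Phys. Lett. \textbf{124} (2024).
\bibitem{AB} O. Arandes and E. J. Bergholtz, \emph{Quantum sensing with driven-dissipative Su-Schrieffer-Heeger lattices}, Phys. Rev. Research \textbf{7}, 013309 (2025), arXiv:2412.13249.
\bibitem{Bai} Q. Bai, Z. Li, and J. Kou, arXiv:2609.04996 (2026).
\bibitem{TsangCaves} M. Tsang and C. M. Caves, Phys. Rev. X \textbf{2}, 031016 (2012).
\bibitem{Didier} N. Didier, A. Kamal, W. D. Oliver, A. Blais, and A. A. Clerk, Phys. Rev. Lett. \textbf{115}, 093604 (2015).
\bibitem{Wang} W. Wang, Y. Liang, P. Han, X. Wu, D. Liu, and M. Gu, arXiv:2607.18799 (2026).
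\bibitem{ClerkRMP} A. A. Clerk, M. H. Devoret, S. M. Girvin, F. Marquardt, and R. J. Schoelkopf, Rev. Mod. Phys. \textbf{82}, 1155 (2010).
\bibitem{BaoNoise} L. Bao, B. Qi, F. Nori, and D. Dong, Phys. Rev. Research \textbf{6}, 023216 (2024).
\bibitem{Fortin} C. Fortin, K. Wang, and T. Pereg-Barnea, arXiv:2412.09744 (2024).
\end{thebibliography}

\end{document}
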